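\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{format=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PB}{\mathrm{PBr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The Second BNSR Invariant via Longest Elements]{The Second BNSR Invariant of the Pure Braid Group via Longest Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

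\begin{abstract}
This paper determines the second Bieri--Neumann--Strebel--Renz invariant of the pure braid group on any number of strands, and so decides which subgroups containing the commutator subgroup are finitely presented. The complement of the invariant consists of four families of linear subspaces. Two are explained by forgetting strands, and two are sporadic. The main tool is to record a character by its values on squares of longest elements. We also obtain the second resonance variety of the braid arrangement, and prove that in each degree the characters outside the invariant involve a bounded number of strands.
\end{abstract}
\maketitle

\section{Introduction}

The Bieri--Neumann--Strebel--Renz invariants $\Sigma^m(G)$ control the finiteness properties of those subgroups of $G$ which contain the commutator subgroup. In particular $\Sigma^1$ detects finite generation, and $\Sigma^2$ detects finite presentation. For the pure braid group $\PB_n$ on $n$ strands the first invariant is known, but the second has remained open for every $n\geq 5$. Here we compute it for all $n$, both homotopically and homologically.

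\subsection{The second invariant}
A character $\chi\colon\PB_n\to\RR$ is determined by its values $w_{ij}=w_{ji}$ on the Artin generators $A_{i,j}$. If $\chi$ is nonzero on the centre then it lies in every $\Sigma^m$, so suppose that it kills the centre. Add a point at infinity by setting $X=\{0,1,\dots,n\}$ and $w_{0j}=w_{j0}=-\sum_{i\neq 0,j}w_{ij}$. Then $w$ is a \emph{weighting}, by which we mean a real symmetric matrix indexed by $X$, with zero diagonal and zero row sums. Its \emph{support} is the set of points whose rows are nonzero.

We call a weighting $w$, and the corresponding character, \emph{exceptional} if one of the following holds.
\begin{enumerate}
\item[(A)] The support has at most five points.
\item[(B)] It is the sum of two weightings, each supported on at most four points.
\item[(C)] The support lies in a set $Y$ of six points, and there is an involution $\tau$ of $Y$ without fixed points such that $w_{\tau(i)\tau(j)}=-w_{ij}$ for all $i,j\in Y$.
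\item[(D)] The support lies in a set $\{p,p'\}\sqcup K$ of six points, and there are real numbers $(t_k)_{k\in K}$ with sum zero such that, for all distinct $k,l\in K$,
\[
w_{pp'}=0,\qquad w_{pk}=w_{p'k}=t_k,\qquad w_{kl}=-t_k-t_l.
\]
\end{enumerate}
Each type is a finite union of rational linear subspaces. Our main result says that these are the only obstructions.

\begin{theorem}[\ref{main}]\label{intro main}
Let $n\geq 4$, and let $\chi$ be a nonzero character of $\PB_n$. Then
\[
\chi\notin\Sigma^2(\PB_n)\iff\chi\notin\Sigma^2(\PB_n;\ZZ)\iff\chi\text{ kills the centre and is exceptional}.
\]
\end{theorem}

\begin{cor}[\ref{subgroups}]
For $n\geq4$, a subgroup of $\PB_n$ containing the commutator subgroup is finitely presented if and only if no nonzero exceptional character vanishes on it. This holds if and only if its first two Betti numbers are finite.
\end{cor}

The closest earlier work is the following. Koban--McCammond--Meier \cite{KMM} computed $\Sigma^1(\PB_n)$. In the above language, its complement is given by the weightings supported on four points, and it matches the first resonance variety found by Cohen--Suciu \cite{CS}. Zaremsky \cite{Z} exhibited characters showing that the chain $\Sigma^m(\PB_n)$ decreases strictly until $m=n-2$, and proved that it is constant from then on. To our knowledge, no $\Sigma^m(\PB_n)$ with $2\leq m\leq n-3$ has been determined before. Theorem~\ref{intro main} supplies the last unknown invariant of $\PB_5$, and in Corollary~\ref{resonance} it gives the second resonance variety for all $n$. Types (A) and (B) are the ones suggested by \cite{KMM}. Type (C) comes from the Keel--Vermeire divisor \cite{V} in the moduli space of six points on a line, and type (D) from the residues of a differential with four simple poles.

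Our criterion can be stated using the generators of Namanya \cite{N}, who replaces the Artin generators by the squares of longest elements over connected subgraphs of the Dynkin graph; see also the convex twists of \cite{MM}, which are used in \cite{KMM}. These elements commute whenever the subgraphs are nested, and each Artin generator is an alternating product of four of them \cite[Proposition 2.4]{N}. We show that if $\chi$ is nonzero on four such elements, in some ordering of the strands, then $\chi\in\Sigma^2$, subject to a mild condition on two rows of $w$. The values of $\chi$ on all conjugates of the squared longest elements form a quadratic function on a cube. This turns the problem into that of finding a suitable square face on which the function has no zero, which can be solved by hand.

\medskip

The criterion works in every degree. As a last application, Corollary~\ref{higher} bounds the support of a character outside $\Sigma^m(\PB_n)$ in terms of $m$ alone.

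\section{Preliminaries}
\subsection{The invariants}\label{invariants}
Let $G$ be a group of type $\mathrm{F}_\infty$, and take a $K(G,1)$ with finite skeleta. A nonzero character $\chi\colon G\to\RR$ extends to an equivariant height function on the universal cover. By definition $\chi\in\Sigma^m(G)$ if the system of superlevel sets is essentially $(m-1)$-connected, and $\chi\in\Sigma^m(G;\ZZ)$ if it is essentially $(m-1)$-acyclic. We do not pass to the character sphere, so these sets are cones. They decrease with $m$, and $\Sigma^0(G)$ consists of all nonzero characters. We use the following results.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} \cite{BNS,BR,R} Both sets are open, and $\Sigma^m(G)\subseteq\Sigma^m(G;\ZZ)$. A subgroup $K\supseteq[G,G]$ has type $\mathrm{F}_m$, respectively $\mathrm{FP}_m$, if and only if every nonzero character vanishing on $K$ lies in $\Sigma^m(G)$, respectively $\Sigma^m(G;\ZZ)$.
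\item\label{S2} \cite[Lemma 2.1]{MMV2} If $\chi$ is nonzero on the centre of $G$, then $\chi\in\Sigma^m(G)$ for all $m$.
\item\label{S3} \cite[Theorem 3.2]{MMV1} Let $\mathcal{K}$ be an $(m-1)$-connected $G$-CW complex with cocompact $m$-skeleton. If $\chi|_{G_\sigma}\in\Sigma^{m-p}(G_\sigma)$ for the stabiliser $G_\sigma$ of every cell of dimension $p\leq m$, then $\chi\in\Sigma^m(G)$.
\item\label{S4} \cite[\S1]{KMM} Let $\mathcal{J}\subseteq G$ be a finite set on which $\chi$ has no zero, and whose commutation graph is connected. If each element of some finite generating set commutes with an element of $\mathcal{J}$, then $\chi\in\Sigma^1(G)$.
\end{enumerate}

\subsection{Characters via longest elements squared}
Throughout, $n\geq4$. For $Y\subseteq X$ with $|Y|\geq3$, let $S_Y$ be the sphere punctured at $Y$, and let $G_Y$ be its pure mapping class group. The following facts can be found in \cite[Chapters 4 and 9]{FM}. The kernel of the forgetful map $G_{Y\cup\{a\}}\to G_Y$ is the free group $\pi_1(S_Y,a)$, acting by point pushing. Hence $G_Y$ has type $\mathrm{F}_\infty$, as does
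\[
F_A=\ker(G_X\to G_{X\setminus A})
\]
whenever $|X\setminus A|\geq3$. Capping the disc with the puncture $0$ gives a surjection $\PB_n\to G_X$ whose kernel is the centre, and $\PB_n\cong G_X\times\ZZ$. Taking the product of a classifying space with a circle shows that characters in $\Sigma^m(G_X)$ pull back to characters in $\Sigma^m(\PB_n)$.

Write $T_c$ for the Dehn twist about a curve $c$. We say that $c$ \emph{surrounds} $I$ if $I$ is the set of punctures on one side of $c$. As in \cite{N}, let $\ell_{i,j}$ be the lift to the braid group of the longest element over the vertices $i,\dots,j$ of the Dynkin graph, with $\ell_{i,j}=1$ if $j<i$. Then $\ell_{i,j}^2$ is the twist about the round curve surrounding $\{i,\dots,j+1\}$, and by \cite[Proposition 2.4]{N}
\begin{equation}\label{four}
A_{i,j}=\ell_{i,j-2}^{-2}\cdot\ell_{i,j-1}^{2}\cdot\ell_{i+1,j-2}^{2}\cdot\ell_{i+1,j-1}^{-2}.
\end{equation}
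For a weighting $w$ and a subset $I\subseteq X$, set
\[
q(I)=q_w(I)=\sum_{\{i,j\}\subseteq I}w_{ij}.
\]
We abbreviate $q(\{i,j,k\})$ to $q(ijk)$, and $I\sd\{x\}$ to $I\sd x$, where $\sd$ is symmetric difference.

\begin{lemma}\label{characters}
The characters $\chi$ of $G_X$ correspond bijectively to the weightings $w$, and $\chi(T_c)=q(I)$ whenever $c$ surrounds $I$.
\end{lemma}
\begin{proof}
The abelianisation of $\PB_n$ is free on the $A_{i,j}$. For any character of $\PB_n$, \eqref{four} and induction on $j-i$ give $\chi(\ell_{i,j}^2)=q(\{i,\dots,j+1\})$. Every curve in the disc is the image of a round curve under a braid, and braids permute the classes of the $A_{i,j}$ through their underlying permutations. This proves the formula when $0\notin I$. In particular $\chi$ kills the centre $\langle\ell_{1,n-1}^2\rangle$ precisely when row $0$ of $w$ has sum zero. In that case
\begin{equation}\label{cut}
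2q(I)=-\sum_{i\in I,\ j\notin I}w_{ij}=2q(X\setminus I),
\end{equation}
so the formula also holds when $0\in I$.
\end{proof}

\begin{lemma}\label{identities}
Suppose that the support of $w$ lies in $Y$. Then $q(I)$ depends only on $I\cap Y$, and the following hold for all $I,K\subseteq Y$.
\begin{enumerate}
\item The sum of $q$ over all subsets of $Y$ is zero.
\item $\sum_{x\in Y}q(I\sd x)=(|Y|-4)\,q(I)$.
\item If $|K|=k\geq2$, then
\[
q(I\sd K)=\sum_{\{x,y\}\subseteq K}q(I\sd\{x,y\})-(k-2)\sum_{x\in K}q(I\sd x)+\binom{k-1}{2}q(I).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\epsilon_i=1$ for $i\in I$, and $\epsilon_i=-1$ otherwise. By \eqref{cut}, $4q(I)=\sum_{i<j}w_{ij}\epsilon_i\epsilon_j$. Each monomial $\epsilon_i\epsilon_j$ has average zero, and changes sign under exactly two of the moves $I\mapsto I\sd x$. This gives (1) and (2). For (3), note that $K\mapsto q(I\sd K)$ is a polynomial of degree at most two in the indicator function of $K$. The stated interpolation formula holds for each monomial of degree $0$, $1$ or $2$.
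\end{proof}

\section{The four families}
In \S\ref{outside} we show that exceptional characters lie outside the second invariant. We then give a criterion for membership in \S\ref{squares}, and prove in \S\ref{complete} that it applies to all remaining characters.

\subsection{The families lie outside the invariant}\label{outside}
For a rational subspace $V\subseteq\Hom(\PB_n,\RR)$, write $\TT_V=\exp(V\otimes\CC)$, which is a connected subtorus of $\Hom(\PB_n,\CC^*)$. Let $\mathcal{V}^2$ be the Zariski closed set of those $\rho$ with $H^2(\PB_n;\CC_\rho)\neq0$. The next lemma is a case of the bound of Papadima--Suciu \cite{PS}.

\begin{lemma}\label{obstruction}
Suppose that $\TT_V\subseteq\mathcal{V}^2$.
\begin{enumerate}
\item If a subgroup $K\supseteq[\PB_n,\PB_n]$ has finite first and second Betti numbers, then no nonzero element of $V$ vanishes on $K$.
\item The subspace $V$ is disjoint from $\Sigma^2(\PB_n;\ZZ)$.
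\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $i\leq2$, the module $H^i(K;\CC)$ over the abelian group $\PB_n/K$ has a finite filtration with one-dimensional quotients. An abelian group has no cohomology with coefficients in a nontrivial one-dimensional module. By the Lyndon--Hochschild--Serre spectral sequence, only finitely many $\rho\in\mathcal{V}^2$ are trivial on $K$. But the elements of $V$ vanishing on $K$ form a rational subspace, and if it were nonzero it would give infinitely many.

(2) Otherwise, by openness, the intersection contains an integral character $\chi$. Taking mirror images is an automorphism of $\PB_n$ which sends $\chi$ to $-\chi$. Thus $\ker\chi$ has type $\mathrm{FP}_2$ by \ref{S1}, contradicting (1).
\end{proof}

Let $M=M_{0,X}$ be the moduli space of distinct points $(z_i)_{i\in X}$ on $\mathbb{P}^1$, which is a $K(G_X,1)$. For an integral weighting $w$, the function $f_w=\prod_{i<j}(z_i-z_j)^{w_{ij}}$ is M\"obius invariant, and so defines a map $M\to\CC^*$. Up to a choice of orientation, it induces the character corresponding to $w$.

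\begin{prop}\label{jump}
If $V$ is one of the linear subspaces making up types \textnormal{(A)--(D)}, then $\TT_V\subseteq\mathcal{V}^2$.
\end{prop}
\begin{proof}
Since $G_X$ is a retract of $\PB_n$, and $\mathcal{V}^2$ is closed, it is enough to prove that $H^2(M;\CC_\rho)\neq0$ for a Zariski dense set of $\rho\in\TT_V$.

\medskip\noindent
\emph{Types} (A), (B) \emph{and} (D). In each case $V=\pi^*H^1(S;\RR)$ for a dominant morphism $\pi\colon M\to S$, where $S$ is the complement of a line arrangement and has positive Euler characteristic. For (A) take the forgetful map to $M_{0,5}$, which has Euler characteristic $2$. For (B) take the map to $M_{0,4}\times M_{0,4}$ given by two distinct four-point sets; the Euler characteristic is $1$. For (D), the form $(z-z_p)(z-z_{p'})\,dz/\prod_{k\in K}(z-z_k)$ has residues
\[
r_k=\frac{(z_k-z_p)(z_k-z_{p'})}{\prod_{l\in K\setminus\{k\}}(z_k-z_l)},\qquad \sum_{k\in K}r_k=0.
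\]
These define a map to $S=\{[r]\in\mathbb{P}^3\mid\sum r_k=0,\ \text{all }r_k\neq0\}$. This is the complement of four generic lines, so has Euler characteristic $1$. The monomials $\prod r_k^{t_k}$ with $\sum t_k=0$ have exactly the exponents listed in (D). The map is dominant, since the pairs consisting of four poles and a point of $S$ for which $\sum r_k\,dz/(z-z_k)$ has two distinct zeros form a nonempty Zariski open set.

Let $\rho$ be a nontrivial character of $\pi_1(S)$. As $S$ has the homotopy type of a $2$-complex, the Euler characteristic forces $H^2(S;\CC_\rho)\neq0$. We claim that for generic $\rho$ this group injects into $H^2(M;\CC_\rho)$.

Since $\pi$ is dominant, there is a dense Zariski open set $S_0\subseteq S$ with a finite \'etale cover $S'\to S_0$ that factors through $M$. By transfer, $H^2(S_0;\CC_\rho)$ injects into $H^2(S';\CC_\rho)$. After deleting finitely many points from $S$, which does not change $H^2$, the complement of $S_0$ is a disjoint union of smooth connected curves $C_1,\dots,C_r$. By the Gysin sequence, the kernel of $H^2(S;\CC_\rho)\to H^2(S_0;\CC_\rho)$ is a quotient of $\bigoplus H^0(C_i;\CC_\rho)$. Units separate the points of $S$, so some unit is nonconstant on $C_i$, and it winds nontrivially around some puncture of $C_i$. Thus a generic $\rho$ is nontrivial on every $C_i$, and the kernel is zero. This proves the claim.

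\medskip\noindent
\emph{Type} (C). Relabel so that $\tau=(12)(34)(56)$, and normalise $z_1=0$, $z_2=\infty$ and $z_3=1$. The equation $z_4=z_5z_6$ defines a smooth connected hypersurface $E\subseteq M$. At a point of $E$, the M\"obius map $z\mapsto z_4/z$ permutes $z_1,\dots,z_6$ according to $\tau$. Hence for integral $w\in V$ we have $f_w=\pm f_w^{-1}$ on $E$, so $f_w$ is constant there. It follows that each $\rho\in\TT_V$ is trivial on $E$, and the Gysin sequence reads
\[
H^1(M\setminus E;\CC_\rho)\to\CC\to H^2(M;\CC_\rho).
\]
Suppose that the last group is zero for some $\rho\in\TT_V$. Then it is zero for generic $\rho$, so the first group is nonzero for generic $\rho$, and hence for all $\rho\in\TT_V$.

We now use Arapura's theorem \cite[\S V.1]{A}: for a smooth rational quasi-projective variety $U$, any positive-dimensional component of $\{\rho\mid H^1(U;\CC_\rho)\neq0\}$ through the trivial character is pulled back along a morphism from $U$ to a punctured projective line. Such a curve has no second cohomology, so all cup products of elements of $V$ vanish in $H^2(M\setminus E;\CC)$. Since $E$ is cut out by a regular function, the Gysin sequence with trivial coefficients shows that $H^2(M;\CC)$ injects into $H^2(M\setminus E;\CC)$. So these products vanish on $M$.

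However, $V$ contains the weighting $w$ whose nonzero entries are
\[
w_{13}=w_{14}=w_{25}=w_{26}=1,\qquad w_{23}=w_{24}=w_{15}=w_{16}=-1,
\]
and also its image $w'$ under the permutation $(13)(24)$. On the torus given by twists about disjoint curves surrounding $\{1,3\}$ and $\{2,5\}$, their cup product takes the value $\pm(w_{13}w'_{25}-w_{25}w'_{13})\neq0$. This is a contradiction.
\end{proof}

\begin{remark}
The map used for (D) is the isoresidual fibration of \cite{GT}. That log forms with vanishing products give rise to higher resonance is the theme of \cite{CDFV}.
\end{remark}

\subsection{Living squares}\label{squares}
For the rest of the paper, $\chi$ is a character of $G_X$ with weighting $w$. The four factors of \eqref{four} are the twists on the strands strictly between $i$ and $j$, together with neither, one or both of $i$ and $j$. Up to reordering the punctures, the same pattern appears in the following.

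\begin{definition}
For distinct $a,d\in X$, a \emph{square in directions $a,d$} is a collection of four sets $I$, $I\sd a$, $I\sd d$, $I\sd\{a,d\}$. It is \emph{living} if $q$ is nonzero on all four.
\end{definition}

The next lemma explains how a twist lifts when a puncture is added. The tree involved is the one studied by Kent--Leininger--Schleimer \cite{KLS}.

\begin{lemma}\label{amalgam}
Let $c$ be an essential curve in $S_Y$ surrounding $J$, and let $a\notin Y$. Let $E\leq G_Y$ be a subgroup of type $\mathrm{F}_\infty$ which fixes $c$ and contains $T_c$. Then the preimage of $E$ in $G_{Y\cup\{a\}}$ is an amalgam $E_1*_{E_0}E_2$, where each $E_i$ has type $\mathrm{F}_\infty$, fixes a curve surrounding $J$ or $J\cup\{a\}$, and contains the twist about that curve.
\end{lemma}
\begin{proof}
Thicken $c$ to an annulus $R$ with boundary curves $c_1,c_2$, and place $a$ on its core $\gamma$. Then $c_1,c_2$ surround $J$ and $J\cup\{a\}$. Let $\Pi=\pi_1(S_Y,a)$, and let $\Pi_i$ be the fundamental group of the side of $c_i$ containing $a$. By van Kampen, $\Pi=\Pi_1*_{\langle\gamma\rangle}\Pi_2$.

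Let $E_0$ consist of those elements of the preimage which have a representative fixing $R$ pointwise. It maps onto $E$, and normalises $\Pi_1$ and $\Pi_2$. It contains $T_{c_1}$ and $T_{c_2}$, and so contains the push along $\gamma$, which is $(T_{c_1}T_{c_2}^{-1})^{\pm1}$. Every element of $E_0\cap\Pi$ commutes with $\gamma$, which is not a proper power in the free group $\Pi$. Hence $E_0\cap\Pi=\langle\gamma\rangle$.

For $i=1,2$ set $E_i=\Pi_iE_0$. This group fixes $c_i$, contains $T_{c_i}$, and meets $\Pi$ in $\Pi_i$. All three groups are extensions of $E$ by finitely generated free groups, so have type $\mathrm{F}_\infty$. Since $E_0$ maps onto $E$, the kernel of $E_1*_{E_0}E_2\to E$ acts on the Bass--Serre tree with quotient a single segment. This kernel is therefore $\Pi_1*_{\langle\gamma\rangle}\Pi_2=\Pi$, and so the amalgam maps isomorphically onto the preimage of $E$.
\end{proof}

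\begin{prop}\label{cube}
Let $A\subseteq X$, and let $c$ be an essential curve in $S_{X\setminus A}$ surrounding $J$. Suppose that
\[
q(J\cup A')\neq0\quad\text{for all }A'\subseteq A.
\]
Let $L$ be a group with $F_A\leq L\leq G_X$, such that $L/F_A$ has type $\mathrm{F}_\infty$ and contains $T_c$. If $m\geq1$ and $\chi|_{F_A}\in\Sigma^{m-1}(F_A)$, then $\chi|_L\in\Sigma^m(L)$.
\end{prop}
\begin{proof}
We first prove the following, by induction on $|A|$ and using only the displayed hypothesis. If $E\leq G_{X\setminus A}$ has type $\mathrm{F}_\infty$, fixes $c$ and contains $T_c$, then its preimage $\widehat{E}\leq G_X$ satisfies $\chi|_{\widehat{E}}\in\Sigma^k(\widehat{E})$ for all $k$.

If $A$ is empty then $T_c$ is central in $E$ and $\chi(T_c)=q(J)\neq0$, so \ref{S2} applies. Otherwise pick $a\in A$, and apply Lemma~\ref{amalgam} with $Y=X\setminus A$. The group $\widehat{E}$ acts cocompactly on the resulting tree, and its cell stabilisers are conjugates of the preimages $\widehat{E}_i$. The inductive hypothesis applies to each $E_i$, with $A\setminus\{a\}$ in place of $A$, and with $J$ or $J\cup\{a\}$ in place of $J$. Now \ref{S3} completes the induction.

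In particular, the preimage $H$ of $\langle T_c\rangle$ satisfies $\chi|_H\in\Sigma^m(H)$. Choose a classifying space for $L/F_A$ with one vertex and finite skeleta, in which some edge represents $T_c$. Since $T_c$ has infinite order, the lifts of this edge form disjoint lines in the universal cover. Collapse each line to a point. This gives a contractible $L$-CW complex with cocompact skeleta. Its vertex stabilisers are the conjugates of $H$, and every other cell has stabiliser $F_A$. The result follows from \ref{S3}.
\end{proof}

To use this with $m=2$, we need to understand $\Sigma^1(F_A)$ when $|A|=2$. Note that the weightings $\mu$ supported within $\{a,d,b,b'\}$ are given by
\begin{equation}\label{fourpoint}
\mu_{ab}=\mu_{db'}=\alpha,\qquad\mu_{ab'}=\mu_{db}=\alpha',\qquad\mu_{ad}=\mu_{bb'}=-\alpha-\alpha',
\end{equation}
and that $q_\mu(I)=0$ unless $I$ contains exactly two of the four points.

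\begin{definition}
Two points $a,d$ in the support of $w$ are \emph{twins} if their rows agree with the corresponding rows of a weighting supported on four points.
\end{definition}

By \eqref{fourpoint}, this happens precisely when rows $a$ and $d$ vanish outside some set $\{a,d,b,b'\}$ and $q(adb)=0$. Also by \eqref{fourpoint}, if $a,d$ are twins and $w_{ad}=0$, then their rows are negatives of each other.

\begin{lemma}\label{fibre}
If $a,d$ are distinct points of the support which are not twins, then the restriction of $\chi$ to $F=F_{\{a,d\}}$ lies in $\Sigma^1(F)$.
\end{lemma}
\begin{proof}
Put $B=X\setminus\{a,d\}$, and let $B_0$ be the set of $b\in B$ with $(w_{ab},w_{db})\neq(0,0)$. Suppose first that $q(adb)\neq0$ for some $b\in B_0$. By symmetry assume that $w_{db}\neq0$. Since row $a$ is nonzero, $\chi$ is nonzero on $F_{\{a\}}$. A twist about a curve surrounding $\{d,b\}$ in $S_{X\setminus\{a\}}$ lies in $F/F_{\{a\}}$. So Proposition~\ref{cube} applies with $A=\{a\}$, $J=\{d,b\}$, $L=F$ and $m=1$.

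Otherwise $q(adb)=0$ for all $b\in B_0$, and summing gives $(|B_0|-2)w_{ad}=0$. As $a,d$ are not twins, $|B_0|\neq2$. Hence $w_{ad}=0$, and $w_{ab}=-w_{db}\neq0$ for all $b\in B_0$. Since row $a$ is nonzero with sum zero, $|B_0|\geq3$.

Place $B$ on the equator, and $a,d$ at the poles. Let $x_b$ and $y_b$ be the twists about the curves enclosing the meridian arcs from $b$ to $a$, and from $b$ to $d$. The $x_b$ generate $F_{\{a\}}$, and the images of the $y_b$ generate $F/F_{\{a\}}$. Moreover $x_b$ commutes with $y_{b'}$ whenever $b\neq b'$. Since $|B_0|\geq3$, the set $\{x_b,y_b\mid b\in B_0\}$ satisfies the hypotheses of \ref{S4}.
\end{proof}

\begin{cor}\label{criterion}
Suppose that there is a living square whose directions lie in the support and are not twins. Then $\chi\in\Sigma^2(G_X)$.
\end{cor}
\begin{proof}
Let $A$ be the set of directions, and let $J$ be the smallest set in the square. Since $q(J)$ and $q(J\cup A)$ are nonzero, both $J$ and $X\setminus(J\cup A)$ have at least two points. Hence a curve surrounding $J$ in $S_{X\setminus A}$ is essential. By Lemma~\ref{fibre}, Proposition~\ref{cube} applies with $L=G_X$ and $m=2$.
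\end{proof}

\subsection{Proof that the list is complete}\label{complete}
It remains to find living squares, which is the heart of the argument. Part (2) below is in the spirit of the fact that a Boolean function of low degree depends on few variables \cite{NS}.

\begin{lemma}\label{find}
If $w$ is not exceptional, then there is a living square whose directions lie in the support and are not twins.
\end{lemma}
\begin{proof}
Let $Y$ be the support, and set $N=|Y|\geq6$. We are free to multiply $w$ by any nonzero real number. There are three cases.

\medskip\noindent
(1) \emph{There are twins $a,d$.} Write $w=\mu+w'$, where $\mu$ is as in \eqref{fourpoint} and rows $a,d$ of $w'$ vanish. After exchanging $b$ with $b'$ and rescaling if necessary, $\alpha>0$. Since $w$ is not of type (B), the support of $w'$ has at least five points. Write $q'=q_{w'}$. By Lemma~\ref{identities}(1) there is a set $I$ with $q'(I)>0$. By Lemma~\ref{identities}(2) there is then a point $x$ in the support of $w'$ with $q'(I\sd x)>0$. Moving $a$ or $d$ into or out of $I$ does not affect $q'$.

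On any set which does not separate $d$ from $b'$, the function $q_\mu$ takes the value $0$ or $\alpha$. So if $x\neq b'$, we may place $d$ on the same side as $b'$, and then $q=q_\mu+q'$ is positive on the square through $I$ in directions $a,x$. Likewise, if $x\neq b$ then there is a living square in directions $d,x$.

Suppose that $x\notin\{b,b'\}$. Then $x\in Y$ and $w_{ax}=w_{dx}=0$. If $x$ were a twin of both $a$ and $d$, then rows $a$ and $d$ would be equal. This would give $\alpha'=\alpha$ and $w_{ad}=0$, so $\alpha=0$. Hence one of the two squares is as required.

By the symmetry $(a,b)\leftrightarrow(d,b')$, the only other possibility is $x=b$. Here $b\in Y$, since $w_{ab}=\alpha$. We are done unless $a,b$ are twins, so suppose that rows $a,b$ agree with those of a weighting $\nu$ supported on $\{a,b,u,v\}$. Row $b$ of $w'$ is nonzero, so $\nu\neq\mu$. As $\mu$ and $\nu$ have the same row $a$, \eqref{fourpoint} shows that $\{u,v\}\neq\{d,b'\}$. Since row $a$ has at least two nonzero entries, we may assume that they are in positions $b$ and $u$, where $u\in\{d,b'\}$ and $v\notin\{d,b'\}$. Applying \eqref{fourpoint} to $\nu$, the nonzero entries of row $b$ of $w$ are exactly those in positions $a$ and $v$. In particular $\alpha'=w_{db}=0$.

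Now place $a$ on the same side as $b'$. Then $q_\mu$ vanishes on the square through $I$ in directions $d,b$, so this square is living. Finally $d,b$ are not twins, since $w_{db}=0$ and $w_{dv}=0$, whilst $w_{bv}\neq0$.

\medskip\noindent
(2) \emph{There are no twins, and $N\geq7$.} Suppose that no square with directions in $Y$ is living. Choose $I\subseteq Y$ with $|q(I)|$ maximal, and rescale so that $q(I)=1$. The numbers $1-q(I\sd x)$, for $x\in Y$, are nonnegative and have sum $4$ by Lemma~\ref{identities}(2). Hence the set
\[
K=\{x\in Y\mid q(I\sd x)\neq0\}
\]
has $k=N-e$ elements, where $0\leq e\leq4$. By assumption $q(I\sd\{x,y\})=0$ for all distinct $x,y\in K$, and further $\sum_{x\in K}q(I\sd x)=N-4$. Lemma~\ref{identities}(3) gives
\[
q(I\sd K)=-(k-2)(N-4)+\binom{k-1}{2}=-\tfrac12(N-e-2)(N+e-7).
\]
If $e=0$ then the left hand side is $q(Y\setminus I)=1$, whereas the right hand side is at most $0$. If $e\geq1$ then the right hand side is at most $-\frac12(5-e)e\leq-2$, contrary to the maximality of $|q(I)|$.

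\medskip\noindent
(3) \emph{There are no twins, and $N=6$.} Relabel so that $Y=\{1,\dots,6\}$, and again suppose that no square with directions in $Y$ is living. Call $ij$ an \emph{edge} if $w_{ij}\neq0$, and call a triple \emph{living} if $q$ is nonzero on it. By Lemma~\ref{identities}(2),
\begin{equation}\label{pairs}
2w_{ij}=\sum_{k\in Y\setminus\{i,j\}}q(ijk).
\end{equation}
So living triples exist. Summing \eqref{pairs} over all pairs shows that the values of $q$ on the ten partitions of $Y$ into two triples have sum zero. If $Y=\{i,j,k,l,u,v\}$ then $q(ijuv)=w_{kl}$, so our assumption says that
\begin{equation}\label{nosquare}
\text{if $ij$ and $kl$ are edges, then }q(iju)\,q(ijv)=0.
\end{equation}
A living triple contains at least one edge, and its complement is also living.

\smallskip
(a) Suppose that some living triple, say $456$, contains three edges. Rescale so that $q(123)=1$. For each edge $ij$ in $123$, \eqref{nosquare} gives $q(ijv)=0$ for $v=4,5,6$, and so $w_{ij}=\frac12$ by \eqref{pairs}. Thus there are exactly two such edges, say $13$ and $23$, and $w_{12}=0$. The triples $13v$ and $23v$ account for all six partitions separating $1$ from $2$, so $q$ vanishes on these partitions. By \eqref{pairs}, $2w_{1k}=q(12k)=2w_{2k}$ for $k\geq3$. Set $t_k=w_{1k}$. Then $\sum t_k=0$, and $q(1kl)=0$ gives $w_{kl}=-t_k-t_l$. So $w$ has type (D), a contradiction.

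\smallskip
(b) Suppose that a living triple and its complement each contain exactly two edges. Say the triples are $123$ and $456$, with $w_{12}=w_{45}=0$. By \eqref{nosquare}, $q$ vanishes on $134$, $135$, $234$ and $235$. These give the four partitions fixed by $\tau=(12)(36)(45)$. The other six partitions form three orbits, over which $q$ has sums
\[
u_1=q(123)+q(126),\quad u_2=q(124)+q(125),\quad u_3=q(145)+q(245).
\]
We have $u_1+u_2+u_3=0$, whilst \eqref{pairs} gives $u_1+u_2=2w_{12}=0$ and $u_1+u_3=2w_{45}=0$. Hence every $u_i$ is zero, and $q(\tau I)=-q(I)$ for every triple $I$. By \eqref{pairs}, $w$ has type (C), a contradiction.

\smallskip
(c) It follows that some living triple contains exactly one edge, say $w_{12}=1$ and $w_{13}=w_{23}=0$. Let $\Lambda$ be the set of $k\geq3$ for which $12k$ is living. Since $q(123)=1$, \eqref{pairs} shows that $|\Lambda|\geq2$.

Suppose that $\Lambda$ contains three of the points $3,4,5,6$, and let $v$ be the fourth. By \eqref{nosquare}, no edge joins $v$ to the other three. So $w_{1v}+w_{2v}=0$, which gives $q(12v)=1$ and $v\in\Lambda$. Now \eqref{nosquare} shows that $\{3,4,5,6\}$ contains no edge, contradicting $q(456)=1$.

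Thus we may assume that $\Lambda=\{3,6\}$. Then $q(126)=1$ by \eqref{pairs}, so $w_{16}=-w_{26}$. By (a), both are zero. Hence rows $1$ and $2$ vanish outside $\{1,2,4,5\}$, and $q(124)=0$. This makes $1,2$ twins, which is the final contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\geq4$. For a nonzero character $\chi$ of $\PB_n$, the following are equivalent.
\begin{enumerate}
\item $\chi\notin\Sigma^2(\PB_n)$.
\item $\chi\notin\Sigma^2(\PB_n;\ZZ)$.
\item $\chi$ kills the centre, and its weighting has type \textnormal{(A)}, \textnormal{(B)}, \textnormal{(C)} or \textnormal{(D)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{jump} and Lemma~\ref{obstruction}(2) show that (3) implies (2), and (2) implies (1) by \ref{S1}. Suppose that (3) fails. If $\chi$ is nonzero on the centre, then $\chi\in\Sigma^2(\PB_n)$ by \ref{S2}. Otherwise $\chi$ descends to $G_X$ and is not exceptional. By Lemma~\ref{find} and Corollary~\ref{criterion} it lies in $\Sigma^2(G_X)$, and hence in $\Sigma^2(\PB_n)$.
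\end{proof}

\begin{cor}\label{subgroups}
Let $n\geq4$, and let $[\PB_n,\PB_n]\leq K\leq\PB_n$. The following are equivalent.
\begin{enumerate}
\item $K$ is finitely presented.
\item $K$ has type $\mathrm{FP}_2$.
\item The first and second Betti numbers of $K$ are finite.
\item No nonzero exceptional character vanishes on $K$.
\end{enumerate}
\end{cor}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) hold for any group. Proposition~\ref{jump} and Lemma~\ref{obstruction}(1) give (3)$\Rightarrow$(4), whilst Theorem~\ref{main} and \ref{S1} give (4)$\Rightarrow$(1).
\end{proof}

The second resonance variety $\mathcal{R}^2$ of the braid arrangement consists of those $\omega\in H^1(\PB_n;\CC)$ for which the complex $(H^*(\PB_n;\CC),\omega\cup-)$ fails to be exact in degree two.

\begin{cor}\label{resonance}
For $n\geq4$, the variety $\mathcal{R}^2$ is the union of the complexifications of the subspaces of types \textnormal{(A)--(D)}.
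\end{cor}
\begin{proof}
By the tangent cone theorem for arrangements \cite{CO,L}, $\mathcal{R}^2$ is the union of finitely many subspaces $V\otimes\CC$ with $V$ rational, and a rational $V$ satisfies $V\otimes\CC\subseteq\mathcal{R}^2$ precisely when $\TT_V\subseteq\mathcal{V}^2$. Proposition~\ref{jump} gives one inclusion. Conversely, if $\TT_V\subseteq\mathcal{V}^2$ then by Lemma~\ref{obstruction}(2) and Theorem~\ref{main}, $V$ is covered by the finitely many exceptional subspaces. It therefore lies in one of them.
\end{proof}

\begin{example}
For $\PB_5$, the characters killing the centre form a space of dimension $9$. Inside it, the complement of $\Sigma^2$ is the union of the following subspaces.
\[
\begin{array}{l|cccc}
\text{type}&\text{(A)}&\text{(B)}&\text{(C)}&\text{(D)}\\ \hline
\text{number}&6&45&15&15\\
\text{dimension}&5&4&3&3
\end{array}
\]
Taking $\{p,p'\}=\{0,5\}$ and $t=(1,1,1,-3)$ in (D) gives the character
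\[
A_{i,j}\mapsto-2,\qquad A_{i,4}\mapsto2,\qquad A_{i,5}\mapsto1,\qquad A_{4,5}\mapsto-3,
\]
where $i,j\leq3$. It is nonzero on all ten Artin generators. Its kernel is finitely generated by \cite{KMM}, but is not finitely presented.
\end{example}

\subsection{Higher invariants}
By Theorem~\ref{main}, a character outside $\Sigma^2$ is supported on at most eight points, however large $n$ is. A bound of this kind holds in every degree.

\begin{cor}\label{higher}
Let $m\geq1$. If a nonzero character of $\PB_n$ lies outside $\Sigma^m(\PB_n)$, then it kills the centre and its support has fewer than $8m\cdot16^m$ points.
\end{cor}
\begin{proof}
By \ref{S2} we may work with a character $\chi$ of $G_X$. Suppose that its support has at least $8m\cdot16^m$ points. We claim that there are distinct points $a_1,\dots,a_{m+1}$, and points $b_1,\dots,b_{m+1}$ not among them, such that
\begin{equation}\label{chain}
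q(\{a_k,b_k\}\cup A')\neq0\quad\text{for all $k$ and all }A'\subseteq A_{k-1},
\end{equation}
where $A_k=\{a_1,\dots,a_k\}$. Consider the graph on the support whose edges are the pairs with $w_{ij}\neq0$.

Suppose that some vertex $b$ has degree at least $2\cdot4^m$. After possibly negating $w$, which does not affect the claim, there are $4^m$ points $a$ with $w_{ab}>0$. The Ramsey number $R(m+1,m+2)$ is at most $\binom{2m+1}{m}\leq4^m$. So among these points there are either $m+1$ whose mutual entries are all nonnegative, or $m+2$ whose mutual entries are all negative. In the first case take these as the $a_k$, with every $b_k=b$. In the second, take one of them as every $b_k$, and the rest as the $a_k$.

Otherwise every degree is less than $2\cdot4^m$. For a fixed edge, fewer than $8\cdot16^m$ edges then meet it or meet a neighbour of one of its ends. All degrees are at least two, so there are at least $8m\cdot16^m$ edges. A greedy choice gives an induced matching $a_1b_1,\dots,a_{m+1}b_{m+1}$, and this satisfies \eqref{chain}.

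Now $\chi$ is nonzero on $F_{A_1}$. For $1\leq k<m$, apply Proposition~\ref{cube} with $A=A_k$, $J=\{a_{k+1},b_{k+1}\}$ and $L=F_{A_{k+1}}$. By induction $\chi|_{F_{A_m}}\in\Sigma^{m-1}(F_{A_m})$. One more application, with $A=A_m$, $J=\{a_{m+1},b_{m+1}\}$ and $L=G_X$, gives $\chi\in\Sigma^m(G_X)$.
\end{proof}

For $m=1$ and $m=2$, the largest support that occurs has exactly $4m$ points. We do not know whether this remains true for larger $m$.

\end{document}
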